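\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\I}{\operatorname{I}}
\newcommand{\bI}{\overline{\operatorname{I}}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Failure of large deviations for the Lorentz gas]
{Failure of the large deviations principle for the periodic Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A particle moves with unit speed in a periodic array of identical balls in $\R^3$, starting from Liouville measure. We construct arrays with finite horizon for which its empirical measure satisfies no large deviations principle. More precisely, the free energy of a smooth linear function of the empirical density and current has no limit. The construction also yields non-convex rate functionals, and a periodic orbit whose cost is not the sum of its positive Lyapunov exponents. The anomalies known for a particle with random speeds therefore occur in a Hamiltonian system with constant speed, bounded flights and an exponentially mixing collision map.
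\end{abstract}

\maketitle

\section{Introduction}
A point particle travels with unit speed in $\R^3$ and is reflected elastically by a periodic array of disjoint unit balls. No line avoids all the balls, so the time between two collisions is bounded above and below. This is the periodic Lorentz gas with finite horizon, a basic mechanical model of transport. We ask whether the empirical measure of the position and velocity of the particle always satisfies a large deviations principle, and we show that it does not.

\subsection{A missing large deviations principle}
Lefevere, Mariani and Zambotti \cite{LMZ} studied a particle which crosses an interval and receives a new random speed from a hot wall after each crossing. They found that its rate functional can differ from the Donsker--Varadhan one, and that the principle can fail altogether. Both effects are caused by very slow particles, and the failure requires a speed distribution with an oscillating tail. It is natural to ask whether these effects come from the stochastic modeling, or whether they can occur in deterministic collisional dynamics.

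The theory of hyperbolic systems suggests the first answer. For Axiom A attractors the principle holds, and the cost of an invariant measure is the sum of its positive Lyapunov exponents minus its entropy \cite{Ki,Yo}. The chaotic hypothesis \cite{GC} proposes to treat chaotic mechanical systems in the same way. The Lorentz gas has no slow particle and no tail to tune. Its collision map mixes exponentially fast and its displacement obeys the central limit theorem \cite{CCL}. We show that both anomalies occur in it nevertheless.

\subsection{Setting and notation}
A \emph{table} is a family of disjoint closed unit balls in $\R^3$, invariant under $P\Z^3$ for some $P>0$. It has \emph{finite horizon} if every line meets the interior of a ball. We write $(q_t,v_t)$ for the position and the velocity of the particle, and we set $\mc X:=(\R^3/P\Z^3)\times S^2$. Under the Liouville probability $\bbP$, the initial position is uniform outside the balls in a cell of the lattice, and the initial velocity is independent and uniform. The empirical measure, and the free energy of $f\in C(\mc X)$, are
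\[
\mu_t:=\frac1t\int_0^t\delta_{(q_s,v_s)}\,ds\in\mc P(\mc X),
\qquad \Psi_t(f):=\frac1t\log\E\big(e^{t\mu_t(f)}\big).
\]
We metrize the weak topology of the compact space $\mc P(\mc X)$ by the bounded Lipschitz distance $d$.

A \emph{flight} is the part of a trajectory between two consecutive collisions. The \emph{itinerary} of a trajectory is the sequence of balls of $\R^3$ that it hits. At a collision with unit normal $n$ the velocity jumps by $2cn$, and we call $c\in\,]0,1]$ the \emph{cosine} of the collision. A tangential contact is not counted as a collision. We denote by $x$ the first coordinate of $\R^3$ and by $\Pi$ the plane $\{x=0\}$.

\subsection{Basic properties}
The measure $\bbP$ is invariant, and almost no trajectory has a tangential contact. The length of every flight is at least the minimal distance $\tau_{\min}$ between balls. We use two further elementary facts.
\begin{itemize}
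\item[(P1)] If the balls and the initial data converge, with $\tau_{\min}$ bounded below, then the positions converge locally uniformly to those of the limit trajectory. The velocities converge at all times when the limit trajectory touches no ball.
\item[(P2)] At a collision with a ball centered on $\Pi$, the component $v_x$ jumps by $2cx$.
\end{itemize}
For (P1), note that on a bounded time interval the paths are polygons with a bounded number of vertices, and that the law of reflection passes to the limit.

\subsection{Large deviations rates}
\begin{definition}
For $\nu\in\mc P(\mc X)$ let
\[
\begin{split}
\I(\nu)&:=-\lim_{r\downarrow0}\varlimsup_{t\to+\infty}\frac1t\log\bbP\big(d(\mu_t,\nu)<r\big),\\
\bI(\nu)&:=-\lim_{r\downarrow0}\varliminf_{t\to+\infty}\frac1t\log\bbP\big(d(\mu_t,\nu)<r\big).
\end{split}
\]
\end{definition}
By compactness, $\I$ and $\bI$ are the optimal rates in the upper and in the lower bound at speed $t$, and a large deviations principle holds if and only if $\I=\bI$. If $\mu_t$, or only the real variable $\mu_t(f)$, satisfies such a principle, then $\Psi_t(f)$ converges by Varadhan's lemma. We refer to \cite[Sections 4.1 and 4.3]{DZ} for these facts.

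\subsection{Main results}
\begin{theorem}\label{t:main}
There exist a table with finite horizon, a smooth periodic function $V$ and a smooth periodic vector field $A$ such that, for $f(q,v)=V(q)+\la A(q),v\ra$,
\[
\varliminf_{t\to+\infty}\Psi_t(f)<\varlimsup_{t\to+\infty}\Psi_t(f).
\]
In particular neither $\mu_t$ nor $\mu_t(f)$ satisfies a large deviations principle with speed $t$, whatever the rate functional.
\end{theorem}

The table belongs to a family $(Q_\theta)_{\theta\in\Theta}$ of tables with finite horizon, obtained by translating eight balls in each cell by a vector $\theta$. The parameter set $\Theta\subset\Pi$ is a Cantor set, which carries a natural probability measure $\mathsf m$ with full support. Each $Q_\theta$ has two distinguished periodic orbits $\gamma_1,\gamma_2$. We call $\nu_1,\nu_2$ their invariant probability measures.

\begin{theorem}\label{t:rates}
There is $\alpha\in\,]0,1[$ such that, with $\nu:=(1-\alpha)\nu_1+\alpha\nu_2$, the following statements hold.
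\begin{enumerate}
\item For all $\theta$ in a dense $G_\delta$ subset of $\Theta$, the conclusion of Theorem~\ref{t:main} holds for $Q_\theta$, and $\I(\nu)<+\infty=\bI(\nu)$.
\item For $\mathsf m$-almost every $\theta$, the functionals $\I$ and $\bI$ are finite at $\nu_1$ and $\nu_2$ and infinite at $\nu$. Hence neither of them is convex.
\item For every $\theta\in\Theta$, the number $\I(\nu_1)=\bI(\nu_1)$ is finite, and it exceeds twice the sum of the positive Lyapunov exponents of $\gamma_1$.
\end{enumerate}
\end{theorem}

These tables are exceptional, since $\gamma_1$ is tangent to a ball, and the observable $f$ is large. We make no claim about typical tables, about small observables, or about the total displacement.

\subsection{A comparison with previous work}
For planar dispersing billiards, Rey-Bellet and Young \cite{RY} and Melbourne and Nicol \cite{MN} proved a large deviations principle for time averages in a neighborhood of the mean; see also \cite{DeZh}. The thermodynamic formalism of the geometric potentials is developed in \cite{BD}. In higher dimension, exponential mixing was proved in \cite{BT08} under a complexity assumption, which Canestrari, Chen and Liverani \cite{CCL} have removed for spherical scatterers in $\R^3$. As far as we know, the literature leaves open whether the full principle holds for these billiards. Theorem~\ref{t:main} answers this negatively in the class of \cite{CCL}. In contrast, the full principle holds for topologically exact smooth interval maps with non-flat critical points \cite{CRT}.

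It is known that fast recurrence does not imply a large deviations principle for abstract Markov chains \cite{BJV} or towers \cite{Ch}. There, as in \cite{LMZ}, one is free to prescribe infinitely many probabilities. Here one can only choose the centers of finitely many balls. What we retain from \cite{LMZ} is the idea that an excursion cut by an end of the time interval can produce statistics which complete excursions cannot.

Grazing orbits are a known source of pathologies, such as exponential complexity \cite{BT12} and nonadapted measures \cite{CDLZ}. We also use three classical tools: minimization of length to realize itineraries (see e.g.\ \cite{Mo}), the evolution of wave fronts \cite{BCST}, and a finite difference version of the monotone form $\la\delta q,\delta v\ra$ \cite{LW}. The main new ingredient is the one-way trap of Section~\ref{s:trap}.

\section{The tables}
A table $Q_\theta$ consists of a trap, two arrays and a background. We choose first the size $\ell$ of the trap, then the distance $h$ between the arrays, and finally the distance $D$ between the trap and all other balls. The constants $C,c>0$ may change from line to line. They never depend on $\theta$ or on time, and they may depend on $D$ unless we say otherwise.

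\subsection{The trap}\label{s:trap}
Consider a regular heptagon in $\Pi$ with side $\ell$, centered at the origin. At each vertex place a unit ball which touches the vertex and whose center lies on the bisector, outside the polygon. We call these balls \emph{mirrors}. The heptagon, traversed in a fixed sense, is a periodic orbit $\gamma_1$ with angle of incidence $\varphi=\pi/2-\pi/7$. An eighth unit ball centered on $\Pi$, the \emph{gate}, touches one side from outside, at the point $G$ lying at distance $2$ before the end of that side. The centers of the gate and of the next mirror are at least $2+\cos\varphi$ apart, so the eight balls are disjoint for large $\ell$. They form the \emph{trap}.

We describe a line close to a side by its intersection with a plane perpendicular to that side. Let $x$ be the height of the intersection above $\Pi$, let $z$ be its displacement along the outward normal of the side in $\Pi$, and let $p,w$ be the corresponding slopes of the line. We write $X=(x,p)$ and $Z=(z,w)$. Let $\Sigma$ be the perpendicular plane through $G$, and let $F$ be the return map to $\Sigma$ near $(X,Z)=0$ \emph{in the absence of the gate}. It is analytic and commutes with $X\mapsto-X$. Define $\lambda_1,\lambda_2>1$ by
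\[
\lambda_1+\lambda_1^{-1}=2+2\ell\cos\varphi,\qquad
\lambda_2+\lambda_2^{-1}=2+2\ell/\cos\varphi,
\]
and set $\Lambda:=\lambda_1^7$, $M:=\lambda_2^7$. For large $\ell$ we have $100<\Lambda<M<\Lambda^2$.

\begin{lemma}\label{l:normal}
Let $\ell$ be large. There are coordinates $(u,s,\zeta_+,\zeta_-)$, with $(u,s)$ linear in $X$, and $\zeta$ the sum of a linear function of $Z$ and a quadratic function of $X$, such that
\[
x=u+s,\qquad z=\zeta_++\zeta_-+k_+u^2+k_0us+k_-s^2,\qquad k_+<\tfrac12<k_-.
\]
With $\varrho:=|X|+|\zeta|^{1/2}$, the map $F$ reads
\begin{equation}\label{e:normal}
\begin{split}
(u,s)&\mapsto(\Lambda u,\Lambda^{-1}s)+O(|X|\varrho^2),\\
(\zeta_+,\zeta_-)&\mapsto(-M\zeta_+,-M^{-1}\zeta_-)+O(\varrho^4).
\end{split}
\end{equation}
When $s=0$, the slope $p$ is a positive multiple of $u$.
\end{lemma}
\begin{proof}
Give weight $1$ to $X$ and weight $2$ to $Z$. By symmetry, $F$ agrees up to the stated errors with its truncation at weight $2$. This is a map $F_0(X,Z)=(\mathsf AX,\mathsf BZ+\mathsf c(X))$ with $\mathsf c$ quadratic, obtained by composing the flights and the truncated reflections.

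A flight of length $l$ maps $(x,z)$ to $(x+lp,z+lw)$. At a vertex, let $n_0$ be the normal to the mirror and $t_0\in\Pi$ its unit tangent in the direction of motion. The outgoing and incoming sides have directions and outward normals
\[
v^\pm=\pm\cos\varphi\,n_0+\sin\varphi\,t_0,\qquad m^\pm=-\sin\varphi\,n_0\pm\cos\varphi\,t_0.
\]
We mark outgoing quantities with a prime. Up to weight $2$, the normal at a nearby impact is $n=(1-x^2/2)n_0+\psi t_0+xe_x$, where $\psi$ has weight $2$, and the two velocities are
\[
(1-p^2/2)v^-+wm^-+pe_x,\qquad (1-p'^2/2)v^++w'm^++p'e_x.
\]
Their difference is parallel to $n$. Moreover $x'=x$, $z=\la n-n_0,m^-\ra$ and $z'=\la n-n_0,m^+\ra$. Eliminating $\psi$ gives
\begin{equation}\label{e:refl}
\begin{gathered}
p'-p=2x\cos\varphi,\qquad z+z'=x^2\sin\varphi,\\
w+w'=\frac{z'-z}{\cos\varphi}+\frac{p'^2-p^2}2\tan\varphi .
\end{gathered}
\end{equation}
The linear parts of one reflection and one flight have eigenvalues $\lambda_1^{\pm1}$ in $X$ and $-\lambda_2^{\pm1}$ in $Z$. Since $7$ is odd, $\mathsf A$ has eigenvalues $\Lambda^{\pm1}$ and $\mathsf B$ has eigenvalues $-M^{\pm1}$. A nonzero solution of these linear equations whose position vanishes somewhere grows in both time directions. Hence the eigenvectors have nonzero position, and we normalize it to $1$. The equation $Z_0(\mathsf AX)=\mathsf BZ_0(X)+\mathsf c(X)$ has a quadratic solution $Z_0$, because $\Lambda^2,1,\Lambda^{-2}$ are not eigenvalues of $\mathsf B$. The coordinates of $X$ and of $Z-Z_0(X)$ in the eigenbases give \eqref{e:normal}.

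It remains to estimate $k_\pm$. Consider the solution of the truncated equations for which $X$ is multiplied by $\lambda_1$, and $Z$ by $\lambda_1^2$, from one mirror to the next. It has $s=0$. It also has $\zeta=0$, since $F_0$ multiplies its $\zeta$ by $\Lambda^2$. At a mirror where $x=1$,
\[
p'=\frac{\lambda_1-1}\ell,\qquad p=\frac{p'}{\lambda_1},\qquad w=\frac{w'}{\lambda_1^2},\qquad \lambda_1^2z=z'+\ell w'.
\]
Thus $z=(\sin\varphi+\ell w')/(1+\lambda_1^2)$. As $\ell\to+\infty$ we have $\lambda_1\sim2\ell\cos\varphi$, and \eqref{e:refl} yields
\[
p'\to2\cos\varphi,\qquad z'\to\sin\varphi,\qquad w'\to\tan\varphi+\sin2\varphi .
\]
At distance $l$ after the mirror, $z/x^2$ equals $k(l):=(z'+lw')/(1+lp')^2$. Therefore $k_+=k(\ell-2)\to0$. The decaying solution is obtained by reversing time and reflecting the heptagon in the perpendicular bisector of the side. Therefore
\[
k_-=k(2)\to\frac{\sin\varphi+2\tan\varphi+2\sin2\varphi}{(1+4\cos\varphi)^2}=0.88\ldots\qedhere
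\]
\end{proof}

We fix such an $\ell$. Near $G$ the gate occupies the region $z\ge x^2/2$, to leading order. The inequalities $k_+<1/2<k_-$ thus say that it lets through the trajectories which move away from $\Pi$, and intercepts those which approach $\Pi$.

To make this precise, use the variables $u$, $s/u$ and $\zeta/u^2$. By \eqref{e:normal}, $F$ is analytic in these variables near the origin, where its derivative is diagonal with entries
\[
\Lambda,\qquad\Lambda^{-2},\qquad-M\Lambda^{-2},\qquad-M^{-1}\Lambda^{-2}.
\]
The last three have modulus less than $1$. The local unstable manifold is then the graph of an analytic function $y_0(u)\in\R^3$, with $y_0(0)=y_0'(0)=0$. We put $y:=(s/u,\zeta/u^2)-y_0(u)$. There are $\kappa<1$, an analytic function $\Gamma$ and a small $\eta>0$ such that, for $|u|\le2\Lambda\eta$ and $|y|\le\eta$, the point $(u',y')=F(u,y)$ satisfies
\begin{equation}\label{e:blow}
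u'=\Lambda u\big(1+u^2\Gamma(u,y)\big),\qquad |u^2\Gamma|\le\tfrac12,\qquad|y'|\le\kappa|y|.
\end{equation}
Decreasing $\eta$, we also have in this region, for $u\neq0$, that $x/u\in[\frac12,2]$, that $p/u\ge c$, and that the line misses the gate. Indeed, its squared distance from the center of the gate is $1+x^2-2z+O(u^4)$, and $x^2-2z=u^2(1-2k_++O(\eta))$. Let
\[
\mc C:=\{0<|u|\le\eta,\ |y|\le\eta\},\qquad
\mc E:=\{\eta<|u|\le2\Lambda\eta,\ |y|\le\eta\}.
\]
Then $F(\mc C)\subset\mc C\cup\mc E$, and on $\mc C$ the map $F$ is the true return map.

A \emph{sojourn of $L$ turns} is a maximal sequence of $L\ge1$ consecutive crossings of $\Sigma$ in $\mc C$. It is followed by a crossing in $\mc E$, called its \emph{exit}. We identify the sojourn with the time interval from its first crossing to its exit. By \eqref{e:blow}, for a crossing which takes place $L$ turns before the exit,
\begin{equation}\label{e:sojourn}
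c\Lambda^{-L}\le|u|\le C\Lambda^{-L},\qquad \text{time to the exit}=7\ell L+O(1),
\end{equation}
and $|y|\le\kappa^L$ at the exit. The flux of $\bbP$ through $\Sigma$ is comparable to
\begin{equation}\label{e:flux}
du\,ds\,d\zeta=|u|^5\,du\,dy.
\end{equation}
Sojourns with an infinite past have $y=0$, and we disregard this null set. In view of \eqref{e:sojourn} and \eqref{e:flux} we set
\[
a_1:=\frac{6\log\Lambda}{7\ell}=\frac{6\log\lambda_1}{\ell}.
\]

\begin{lemma}\label{l:oneway}
There are $N_0$ and a neighborhood of $0$ in $\Sigma$ with the following property. If a nonzero point of this neighborhood and its first $N_0$ preimages under $F$ lie outside the interior of the gate, then the point belongs to $\mc C$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples with $N_0\to+\infty$ and $\varrho\to0$. Along a subsequence, $(X/\varrho,\zeta/\varrho^2)$ converges to a nonzero point, which we denote by $(u,s,\zeta)$. A point of $\Sigma$ outside the interior of the gate satisfies $2z\le x^2+z^2$. We apply this to the $j$-th preimage, divide by $\varrho^2$ and pass to the limit by means of \eqref{e:normal}. We obtain, for every $j\ge0$,
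\[
\zeta_+(-M)^{-j}+\zeta_-(-M)^{j}\le(\tfrac12-k_+)u^2\Lambda^{-2j}-k_0us+(\tfrac12-k_-)s^2\Lambda^{2j}.
\]
Let $j\to+\infty$. Since $k_->\frac12$ and $M<\Lambda^2$, we get $s=0$. Since the signs on the left alternate, we then get $\zeta_-=0$, and finally $\zeta_+=0$. Hence $u\ne0$. This means that the counterexamples have coordinates $u\to0$, $u\neq0$ and $y\to0$. They eventually belong to $\mc C$, a contradiction.
\end{proof}

\begin{lemma}\label{l:exit}
Consider the billiard in the trap alone. There are $T_0,c_*>0$ such that the state $E(u,y)\in\R^3\times S^2$, reached from $(u,y)\in\overline{\mc E}$ after time $T_0$, has $|v_x|\ge c_*$ and never meets the trap again. The map $E$ is H\"older continuous. The curve $u\mapsto E(u,0)$ has finite length and is $C^1$ outside a finite set.
\end{lemma}
\begin{proof}
Choose a compact semialgebraic set $\mc K\supset\overline{\mc E}$ of points $(X,Z)$ which lie outside the gate and have $xp>0$. By (P2), $|x|$ and $|v_x|$ do not decrease along the trajectories starting in $\mc K$. Hence $|v_x|\ge c_*$, and $|x|>1$ from time $T_0:=1/c_*$ on. The time $T_0$ map is continuous on $\mc K$ by (P1). It is semialgebraic, because the number of collisions is bounded. A continuous semialgebraic map on a compact set is H\"older continuous, by the {\L}ojasiewicz inequality \cite[Section 2.6]{BCR}. The coordinates of $E(u,0)$ are compositions of semialgebraic functions with compact analytic arcs. They are therefore globally subanalytic, hence piecewise monotone and piecewise $C^1$ with finitely many pieces \cite{DM}.
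\end{proof}

\subsection{The arrays}
Fix $u_*\in\,]\eta,2\eta[$ near which the exit curve is $C^1$, and let $(q_*,e):=E(u_*,0)$. We consider only parameters $\theta\in\Pi$ with $|\theta|\le1/c_*$. Let $R$ be such that the trap and the positions in $E(\overline{\mc E})$, translated by any such $\theta$, lie in $B(0,R)$.

Let $h$ be large, and $D$ much larger than $h$ and $R$. Let $o$ be the point of the ray $q_*+\R_+e$ with $|o|=D+2h$. In the plane through $o$ perpendicular to $e$, take a square grid of mesh $10$ containing $o$. The array $\mc A_1$ consists of the unit balls centered at the grid points within distance $h/100$ of $o$. Their number $N$ is of order $h^2$. The second array is
\[
\mc A_0:=\mc A_1-he+he'/20,
\]
where $e'\perp e$ is a unit vector. Both arrays lie in $\{D<|q|<D+3h\}$, far from $\Pi$. A flight from one array to the other has length in $[0.9h,1.1h]$ and makes an angle at most $0.1$ with $\pm e$. A collision between two such flights has cosine at least $0.9$.

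Let $O_1\in\mc A_1$ be the ball centered at $o$, and $O_0\in\mc A_0$ its translate. The orbit of period two between them is $\gamma_2$. Every flight between $O_0$ and $O_1$ is called \emph{bouncing}. Let $\Omega$ be the set of sequences $\omega=(\omega_i)_{i\ge1}$ of balls, taken alternately in $\mc A_1$ and $\mc A_0$, with $\omega_1=O_1$. We compare trajectories at their crossings of the plane midway between the arrays, using the distance $|q-q'|+h|v-v'|$.

\begin{lemma}\label{l:arrays}
For every $\omega\in\Omega$ there is $\theta(\omega)\in\Pi$, with $|\theta(\omega)|\le1/c_*$, such that the trajectory starting from $(q_*+\theta(\omega),e)$ has itinerary $\omega$.

Moreover, let $b:=C_*h$, where $C_*$ is a large absolute constant. Suppose that a trajectory crosses the middle plane at distance $\delta\le b^{-k}$ from a crossing of one of these trajectories, or of $\gamma_2$. Then both hit the same next $k$ balls, and their distance after $j\le k$ collisions is at most $b^j\delta$.
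\end{lemma}
\begin{proof}
Minimize $\la e,q_1\ra+\sum_{i<n}|q_{i+1}-q_i|$ over $q_i\in\omega_i$. Let $v_0=e$, and let $v_i$ be the direction of $q_{i+1}-q_i$. For $i<n$ the gradient in $q_i$ is $v_{i-1}-v_i\neq0$. Hence $q_i\in\partial\omega_i$ and $v_i-v_{i-1}$ is an outer normal there, which is the law of reflection. The segments meet no other ball, since they are almost perpendicular to the arrays, and the incoming ray passes beside $\mc A_0$. Letting $n\to+\infty$ along a subsequence, we get a trajectory with itinerary $\omega$. Its incoming line is parallel to $q_*+\R e$ and within distance $1$ of it. As $|e_x|\ge c_*$, this gives $\theta(\omega)$.

A perturbation of size $\delta\le1/b$ changes the next impact point, and hence the outgoing direction, by at most an absolute constant times $\delta$. The second claim follows by induction.
\end{proof}

We fix $h$ so large that
\begin{equation}\label{e:h}
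N\ge b^{3/2},\qquad \tfrac32\log h-\tfrac{10}9\log b\ge1,
\qquad\text{and we set}\quad a_2:=\frac{3\log h}{2h}.
\end{equation}

\subsection{The background}
We use the following theorem of Henk and Zong \cite{HZ}. For all $n$ and $\eps>0$ there is a periodic subset of $\R^n$, with mutual distances at least $2$, such that every sufficiently long segment passes within distance $\eps$ of it.

\begin{lemma}\label{l:back}
There is a table with finite horizon and some period $P_0$, in which every ball is either centered on one of the planes $\{x=jP_0\}$, $j\in\Z$, or disjoint from all of them.
\end{lemma}
\begin{proof}
Take a subset of $\Pi$ with mutual distances at least $3$, such that every segment of length $H'$ in $\Pi$ passes within distance $\frac12$ of it. Take three annuli around the origin, of width $H'+2$, at distance at least $3$ from each other and from the origin. Center unit balls above the points of the subset lying in the three annuli, at heights $0$, $\frac32$ and $-\frac32$ respectively. Since $(\frac12)^2+(\frac34)^2<1$, this finite configuration blocks every line parallel to $\Pi$ which has $|x|\le\frac94$ and whose projection meets the unit disc.

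Next, rescale a set of Henk and Zong in $\R^3$, and apply a linear map close to the identity which makes its lattice rational. This gives a table with finite horizon whose balls are as far apart as we wish. We may take its period $P_0$ much larger than the length of its free segments. Replace each ball which meets a plane $\{x=jP_0\}$ by a copy of the finite configuration, centered at the projection of its center on that plane. Lines parallel to $\Pi$ remain blocked. Any other line contains a long segment far from these planes, and is blocked there.
\end{proof}

By compactness there are $H,d_1>0$ such that every segment of length $H$ enters some ball of this background to depth $d_1$.

Let $P\ge10D$ be a multiple of $P_0$. To obtain $Q_\theta$, remove the background balls which meet $B(0,D+4h)+P\Z^3$. In each hole insert the arrays, and the trap translated by $\theta$. For large $D$ the horizon is finite, and $\tau_{\min}$ is bounded below independently of $D$. Every ball is centered on a plane $\{x=jP\}$ or lies at distance at least some $d_0>0$ from these planes. We speak of sojourns and bouncing flights in all cells. From now on $\gamma_1$ and $\Sigma$ are translated together with the trap.

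\begin{lemma}\label{l:good}
There are $H_1$ and $c_0\in\,]0,\frac12[$, independent of $D$, with the following property for large $D$. Suppose that a trajectory leaves $B(0,R)$. Then within time $H_1$ of reaching $\{|q|=D\}$ it has a collision with cosine at least $c_0$, and until then it hits no trap.
\end{lemma}
\begin{proof}
The trajectory reaches $\{|q|=D\}$ without collisions, in an almost radial direction. Let $H_1:=8h+8+H$. No trap can be reached in the next $H_1$ units of time. If all cosines during this time are less than $c_0$, the path stays within distance $2c_0H_1(1+H_1/\tau_{\min})$ of a straight segment. The last part of this segment, of length $H$, lies where the background is intact, and enters a ball to depth $d_1$. This is impossible for small $c_0$.
\end{proof}

We call a collision \emph{good} if its cosine is at least $c_0$.

\section{Preliminary estimates}
\subsection{Dependence on the parameter}
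Consider two trajectories, in $Q_\theta$ and $Q_{\theta'}$, with the same itinerary, where we identify the balls of the two tables in the obvious way. Let $n_i,c_i$ be the normal and the cosine of the $i$-th collision of the first trajectory, and let $v_i,\tau_i$ be the velocity and the length of the following flight. Primes refer to the second trajectory. Set
\[
\hat n_i:=n_i-n_i',\quad\hat v_i:=v_i-v_i',\quad
r_i^-:=\la\hat v_{i-1},\hat n_i\ra,\quad r_i^+:=\la\hat v_i,\hat n_i\ra .
\]
Note that $|r_i^\pm|\le4$. Let $\Delta:=\theta-\theta'$. The impact points differ by $\hat n_i+\Delta_i$, where $\Delta_i=\Delta$ if the ball belongs to a trap and $\Delta_i=0$ otherwise. Thus
\begin{equation}\label{e:flight}
\hat n_{i+1}+\Delta_{i+1}-\hat n_i-\Delta_i=\tau_iv_i-\tau_i'v_i'=(\tau_i-\tau_i')v_i+\tau_i'\hat v_i .
\end{equation}
For unit vectors $a,a'$ one has $\la a,a-a'\ra=-\la a',a-a'\ra=\frac12|a-a'|^2$. Together with $v_i-v_{i-1}=2c_in_i$ and \eqref{e:flight}, this gives
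\begin{equation}\label{e:mono}
\begin{split}
r_i^+-r_i^-&=(c_i+c_i')|\hat n_i|^2,\\
r_{i+1}^--r_i^+&=\tfrac12(\tau_i+\tau_i')|\hat v_i|^2-\la\hat v_i,\Delta_{i+1}-\Delta_i\ra .
\end{split}
\end{equation}
The flight identities also hold for the segment $i=0$ before the first collision, if we write the difference of the initial positions as $\hat n_0+\Delta_0$.

The next lemma says that the state in which a trajectory leaves the trap, together with its later itinerary, determines the parameter.

\begin{lemma}\label{l:rigid}
Let $D$ be large. Let $(q,v),(q',v')\in E(\overline{\mc E})$ be at distance at most $\delta$. Suppose that the trajectories of $Q_\theta$ from $(q+\theta,v)$ and of $Q_{\theta'}$ from $(q'+\theta',v')$ have the same itinerary up to the $m$-th good collision of the first one. Then
\[
|\theta-\theta'|\le C(\delta+e^{-cm}).
\]
\end{lemma}
\begin{proof}
Take $\hat n_0=q-q'$ and $\Delta_0=\Delta$, so that $r_0^+\ge-\delta^2$. We may assume that $m\ge1$ and that $|\Delta|\ge C\delta$ with $C$ large. Call a flight \emph{mixed} if $\Delta_{i+1}\ne\Delta_i$. A mixed flight has $\tau_i+\tau_i'\ge D$, so its increment in \eqref{e:mono} is at least
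\[
\tfrac14(\tau_i+\tau_i')|\hat v_i|^2-|\Delta|^2/D.
\]
We call \emph{gains} the non-negative terms $(c_i+c_i')|\hat n_i|^2$ and $\frac14(\tau_i+\tau_i')|\hat v_i|^2$. Then $r$ increases at least by the sum of the gains, minus $|\Delta|^2/D$ for each mixed flight. The constants $C_1,C_2,\sigma$ below do not depend on $D$.

\smallskip\noindent\textit{The first good collision.} Let $j$ be its index, and let $S$ be the sum of the gains from collision $1$ to collision $j$. By Lemma~\ref{l:good}, these collisions involve no trap, and $j$ and $\tau_1,\dots,\tau_{j-1}$ are bounded independently of $D$. So are $\tau_1',\dots,\tau'_{j-1}$, since $\tau_i'\le\tau_i+4$. Let $\pi_i$ be the orthogonal projection on $v_i^\perp$. We have $|\hat n_j|^2\le S/c_0$. For $1\le i<j$, \eqref{e:flight} gives
\[
|\pi_i\hat n_i|\le|\pi_i\hat n_{i+1}|+\tau_i'|\hat v_i|\le|\pi_i\hat n_{i+1}|+2\sqrt{\tau_i'S},
\]
while
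\[
|\pi_{i-1}\hat n_i|^2-|\pi_i\hat n_i|^2=\la\hat n_i,v_i-v_{i-1}\ra\la\hat n_i,v_i+v_{i-1}\ra\le4c_i|\hat n_i|^2\le4S.
\]
By backward induction $|\pi_0\hat n_1|\le C_1\sqrt S$. On the other hand $|\pi_0\Delta|\ge c_*|\Delta|$, because $\Delta\in\Pi$ and $|v_x|\ge c_*$. Hence \eqref{e:flight} with $i=0$ gives
\[
|\pi_0\hat n_1|\ge c_*|\Delta|-(1+\tau_0')\delta\ge c_*|\Delta|/2 .
\]
So $S\ge2\sigma|\Delta|^2$ with $\sigma:=c_*^2/(8C_1^2)$. For large $D$ we obtain
\[
r_j^+\ge S-\delta^2-|\Delta|^2/D\ge\sigma|\Delta|^2 .
\]

\smallskip\noindent\textit{The following good collisions.} Let $i<k$ be consecutive good collisions, and let $S$ now be the sum of the gains after collision $i$, up to and including collision $k$. By Lemma~\ref{l:good}, a departure from a trap is followed by a good collision before the next arrival at a trap. So there are at most two mixed flights between $i$ and $k$. Since collision $k$ is good,
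\[
r_i^+-2|\Delta|^2/D\le r_k^-\le|\hat v_{k-1}|\,|\hat n_k|\le C_2S.
\]
Consequently
\[
r_k^+\ge r_i^+-2|\Delta|^2/D+S\ge(1+C_2^{-1})\big(r_i^+-2|\Delta|^2/D\big).
\]
If $r_i^+\ge\sigma|\Delta|^2$ and $D$ is large, this is at least $(1+(2C_2)^{-1})r_i^+$. By induction, $\sigma|\Delta|^2(1+(2C_2)^{-1})^{m-1}\le4$.
\end{proof}

We now fix $D$ and $P$. By Lemma~\ref{l:rigid} with $\delta=0$, the map $\omega\mapsto\theta(\omega)$ is continuous. By Lemma~\ref{l:arrays}, sequences which differ in one of the first $k$ places have $|\theta(\omega)-\theta(\omega')|>b^{-k}$. Thus $\Theta:=\theta(\Omega)$ is a Cantor set. Let $\mathsf m$ be the image of the uniform product measure on $\Omega$. It has full support. A cylinder of length $k$ has mass $N^{1-k}$, so \eqref{e:h} gives
\begin{equation}\label{e:frostman}
\mathsf m(B(\theta,\delta))\le C\delta^{3/2},\qquad\theta\in\Pi,\ \delta>0.
\end{equation}
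Let $\Theta_0$ be the image of the sequences which eventually alternate between $O_1$ and $O_0$. It is dense in $\Theta$. For such a sequence, the flights of the trajectory of Lemma~\ref{l:arrays} converge to those of $\gamma_2$. Indeed, compare the two by \eqref{e:mono}: the increments are eventually non-negative and $r$ is bounded, so $\hat n_i\to0$ and $\hat v_i\to0$.

\subsection{The volume of an itinerary}
For the $i$-th collision and the following flight we set
\[
J_i:=(1+2\tau_ic_i)(1+2\tau_i/c_i)\ge\max\{1,\ 2\tau_{\min}/c_i,\ 4\tau_i^2\}.
\]
\begin{lemma}\label{l:volume}
Let $\mc U$ be the event that the itinerary begins with $n\ge2$ given balls. Then $\E\big(\mathbf 1_{\mc U}\prod_{i=2}^{n-1}J_i\big)\le C$, with $C$ independent of $n$ and of the balls.
\end{lemma}
\begin{proof}
Fix the initial position. On $\mc U$ the map $v_0\mapsto v_n$ is injective. Indeed, if $\hat v_n=0$ then $r_0^+=r_n^+=0$, so all increments in \eqref{e:mono} vanish and $\hat v_0=0$. The integral of its Jacobian over $\mc U$ is therefore at most $4\pi$.

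Let $\mathsf K_i$ be the curvature operator, just after the $i$-th collision, of the wave front issued from the initial position. We recall its evolution \cite{BCST}. A flight of length $\tau$ multiplies the area element by $\det(1+\tau\mathsf K)$, and changes $\mathsf K\ge0$ into $\mathsf K(1+\tau\mathsf K)^{-1}\ge0$. Up to an isometry, a collision with a unit ball adds to $\mathsf K$ a symmetric operator with eigenvalues $2c$ and $2/c$. The Jacobian equals
\[
\tau_0^2\det(1+\tau_1\mathsf K_1)\cdot\prod_{i=2}^{n-1}\det(1+\tau_i\mathsf K_i)\cdot\det\mathsf K_n .
\]
Since $\mathsf K_1\ge1/\tau_0$, it is at least $4\tau_{\min}^2\prod_{i=2}^{n-1}J_i$.
\end{proof}

The horizon is finite uniformly in $\theta$, so each ball has a bounded number of possible successors. Hence there are at most $Ce^{Ct}$ itineraries up to time $t$. Let $N_t(\delta)$ be the number of collisions in $[0,t]$ with cosine at most $\delta$. For $\delta<2\tau_{\min}$, Lemma~\ref{l:volume} and the Markov inequality give
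\begin{equation}\label{e:grazing}
\bbP\big(N_t(\delta)>\eps t\big)\le Ce^{Ct}\big(\delta/2\tau_{\min}\big)^{\eps t-2}.
\end{equation}

We also need a finer count. Consider the trajectories, in any of the tables, which start in a given cell and spend at most $\eps t$ of the time $[0,t]$ outside bouncing flights. They have at most $t/\tau_{\min}$ flights, and at most $\eps t/\tau_{\min}$ of these are not bouncing. A bouncing flight determines the next ball. Choosing the places and the endpoints of the other flights, we see that for large $t$ the number of their itineraries is at most
\begin{equation}\label{e:count}
e^{\varpi(\eps)t},\qquad\text{where }\lim_{\eps\downarrow0}\varpi(\eps)=0.
\end{equation}

\section{Upper bound at speed $t$}
\subsection{A heuristic argument}
We first explain the mechanism; this paragraph is not used in the proofs. A long sojourn starts exponentially close to the invariant plane $\Pi$. The particle must then have spent a comparable time approaching $\Pi$, and the gate forbids it to do so along $\gamma_1$. Thus a trajectory which is almost always near $\gamma_1\cup\gamma_2$ can have only one long sojourn, at the beginning of $[0,t]$. It leaves the trap exponentially close to a curve. To follow $\gamma_2$ soon afterwards is a condition of codimension two, which a curve does not meet for typical $\theta$. For a dense set of $\theta$ it does meet it, and then following $\gamma_2$ is unusually cheap, since only one direction remains to be adjusted. Parameters of Liouville type alternate between the two behaviors.

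\subsection{The observable}
Let $\chi_1,\chi_2$ be smooth periodic functions with values in $[0,1]$ and disjoint supports, equal to $1$ on $B(0,R)$ and on the convex hull of the arrays respectively. Let $V_1,V_2\ge0$ be smooth periodic functions which vanish exactly on the untranslated heptagon and on the segment of $\gamma_2$ respectively. Let $\chi\ge0$ be a small periodic bump function at the midpoint of a side of that heptagon, and let $\bar v$ be the velocity of $\gamma_1$ on this side. For $K_0>0$ we set
\[
\begin{split}
g_\theta(q,v)&:=V_1(q-\theta)V_2(q)+\chi(q-\theta)\big(1-\la\bar v,v\ra\big),\\
f_\theta&:=a_1\chi_1+a_2\chi_2-K_0g_\theta .
\end{split}
\]
Then $f_\theta$ has the form required in Theorem~\ref{t:main}. The function $g_\theta$ is non-negative and vanishes on $\gamma_1\cup\gamma_2$. Conversely, a piece of trajectory of duration more than $7\ell$, on which $g_\theta$ vanishes almost everywhere, is a piece of $\gamma_1$ or of $\gamma_2$. The second term of $g_\theta$ rules out the reversed heptagon.

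\subsection{The shape of a trajectory}
Let $\mc G_t(\eps)$ be the event that there is $T\in[0,t]$ with the following properties.
\begin{itemize}
\item[(a)] At most $\eps t$ of the time $[T,t]$ is spent outside bouncing flights.
\item[(b)] If $T>\eps t$, then $[\eps t,T]$ lies in a single sojourn, and $T$ is the time of its exit unless $T=t$.
\end{itemize}

\begin{prop}\label{p:shape}
For all $\eps,K>0$ there is $\eps'>0$ such that, for large $t$ and all $\theta\in\Theta$,
\[
\bbP\big(\{\mu_t(g_\theta)\le\eps'\}\setminus\mc G_t(\eps)\big)\le e^{-Kt}.
\]
\end{prop}
\begin{proof}
Call a time \emph{idle} if it belongs neither to a sojourn nor to a bouncing flight. Let $W$ be the Lebesgue measure of the idle times in $[0,t]$.

\smallskip\noindent\textit{There is little idle time.} Let $T_1:=7\ell(N_0+3)+3h$ and $\delta>0$. We claim that there is $\delta'>0$ such that, almost surely, a time $s$ is not idle if the following two conditions hold on $[s-T_1,s+T_1]$: the integral of $g_\theta$ is at most $\delta'$, and no collision has cosine at most $\delta$.

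Otherwise, take counterexamples without tangential contacts, with $\delta'\to0$ and $\theta$ converging. By (P1), a subsequence converges to a piece of $\gamma_1$ or of $\gamma_2$. In the second case $s$ eventually lies in a bouncing flight. In the first case the cosine of any collision with the gate would tend to $0$, so eventually there is no such collision. The crossings of $\Sigma$ are then related by $F$ and tend to $0$. By Lemma~\ref{l:oneway} the last crossing before $s$ belongs to $\mc C$, so $s$ lies in a sojourn. This proves the claim, and the claim implies
\begin{equation}\label{e:idle}
W\le2T_1\big(1+t\mu_t(g_\theta)/\delta'+N_t(\delta)\big).
\end{equation}

\smallskip\noindent\textit{Each sojourn requires idle time.} We claim that a sojourn of $L$ turns is immediately preceded by an idle interval of length $cL$. By periodicity, suppose that it takes place near $\Pi$. At its beginning $|x|+|v_x|\le C\Lambda^{-L}$, by \eqref{e:sojourn}. As long as $|x|<d_0$, only balls centered on $\Pi$ can be hit. By (P2), going back in time by $s$ then multiplies $|x|+|v_x|$ by at most $Ce^{Cs}$. Thus $|x|<\min\{d_0,\eta/2\}$ during the preceding $cL-C$ units of time. This interval meets no bouncing flight. It contains no exit, since $|x|\ge\eta/2$ at an exit, and so it meets no earlier sojourn. Finally, the last unit of time before a sojourn is always idle, because an exit is followed by a free motion of length close to $2$ and the arrays are far away. The claim follows, with a smaller $c$.

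\smallskip\noindent\textit{Conclusion.} Let $I_1,I_2,\dots$ be the sojourns which meet $[0,t]$, in their order. The idle intervals before $I_2,I_3,\dots$ are disjoint and contained in $[0,t]$. Hence $\sum_{j\ge2}|I_j|\le CW$. If the idle interval before $I_1$ is also contained in $[0,t]$, then $|I_1|\le CW$. In this case, or if there is no sojourn, we take $T=0$. Otherwise $I_1$ begins no later than time $W$, and we take for $T$ the minimum of its exit time and $t$. This shows that $\mc G_t(\eps)$ holds as soon as $W\le c\eps t$.

Now let $\eps_1:=c\eps/(8T_1)$. By \eqref{e:grazing} we can choose $\delta$ so that $\bbP(N_t(\delta)>\eps_1t)\le e^{-Kt}$ for large $t$. By \eqref{e:idle} it suffices to take $\eps':=\eps_1\delta'$.
\end{proof}

\subsection{Typical parameters}
\begin{lemma}\label{l:typical}
There are $\eps_0\in\,]0,1[$ and $\Theta_1\subset\Theta$, with $\mathsf m(\Theta_1)=1$, such that the following holds for $\theta\in\Theta_1$ and all integers $n\ge n(\theta)$. After the exit from a sojourn of at least $n$ turns, more than $\eps_0n$ of the next $n$ units of time are spent outside bouncing flights.
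\end{lemma}
\begin{proof}
Let $\mc B_n$ be the set of $\theta$ for which some trajectory violates the statement. We may suppose that its sojourn takes place in $B(0,R)$. At the exit $|y|\le\kappa^n$. After a further time $T_0$ the state, translated by $-\theta$, is $E(u,y)$. By Lemma~\ref{l:exit} it is exponentially close in $n$ to a fixed curve of finite length. So if $\delta:=e^{-\sigma n}$ with $\sigma>0$ small, these states are covered by $C/\delta$ sets of diameter $\delta$.

By \eqref{e:count}, there are at most $e^{\varpi(2\eps_0)n}$ possible itineraries during the following $n-T_0$ units of time. Each has at least $(1-\eps_0)n/(1.1h)-C$ bouncing flights, and at most $\eps_0n/\tau_{\min}$ other flights. For small $\eps_0$ and large $n$, at least $n/(2h)$ of its collisions lie between two bouncing flights, and these collisions are good.

Fix one of the covering sets and one itinerary. If $\sigma$ is small, independently of $\eps_0$, Lemma~\ref{l:rigid} shows that the corresponding parameters lie in a ball of radius $C\delta$. By \eqref{e:frostman}, $\mc B_n$ is contained in a set of measure at most
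\[
C\delta^{-1}e^{\varpi(2\eps_0)n}\delta^{3/2}=Ce^{(\varpi(2\eps_0)-\sigma/2)n}.
\]
This is summable for small $\eps_0$, and the Borel--Cantelli lemma applies.
\end{proof}

Given a small $\beta>0$, let $\eps:=\eps_0\beta/(20\ell)$. Let $\mc G^1_t$ and $\mc G_t^2$ be the events that (a) and (b) hold with some $T\ge(1-\beta)t$ and with some $T\le\beta t$ respectively. Then
\begin{equation}\label{e:dichotomy}
\mc G_t(\eps)=\mc G_t^1\cup\mc G_t^2\qquad\text{for $\theta\in\Theta_1$ and large $t$.}
\end{equation}
Indeed, suppose that $\beta t<T<(1-\beta)t$, and let $n:=\lfloor\beta t/(15\ell)\rfloor$. Then $T$ is the exit time of a sojourn of duration at least $\beta t/2$, hence of at least $n$ turns. As $T+n\le t$ and $\eps t\le\eps_0n$, property (a) contradicts Lemma~\ref{l:typical}.

On $\mc G^1_t$, the first crossing of $\Sigma$ after time $\eps t$ lies in $\mc C$, and comes at least $(1-2\beta)t/(7\ell)$ turns before the exit. By stationarity, \eqref{e:sojourn} and \eqref{e:flux}, for every $\theta\in\Theta$ and large $t$,
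\begin{equation}\label{e:G1}
\bbP(\mc G_t^1)\le Ct\,e^{-a_1(1-2\beta)t}.
\end{equation}
Moreover
\begin{equation}\label{e:chi}
\mu_t(\chi_2)\le2\beta\ \text{ on }\mc G_t^1,\qquad\mu_t(\chi_1)\le2\beta\ \text{ on }\mc G_t^2 .
\end{equation}

\subsection{Free energy}
We write $\Psi_t(\theta)$ for the free energy of $f_\theta$ in the table $Q_\theta$.

\begin{prop}\label{p:upper}
For every $r>0$ there is $K_0$ such that $\varlimsup_t\Psi_t(\theta)\le r$ for all $\theta\in\Theta_1$.
\end{prop}
\begin{proof}
Let $a:=a_1+a_2$. By \eqref{e:G1} and \eqref{e:chi},
\[
\E\big(e^{t\mu_t(f_\theta)};\mc G_t^1\big)\le e^{(a_1+2a_2\beta)t}\,\bbP(\mc G_t^1)\le Ct\,e^{2a\beta t}.
\]
During a bouncing flight $f_\theta\le a_2$, and $e^{a_2\tau_i}\le h^{1.65}\le4\tau_i^2\le J_i$. On $\mc G_t^2$ at most $2\beta t$ of the time is spent outside such flights. If there are $n$ collisions in $[0,t]$, it follows that
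\[
e^{t\mu_t(f_\theta)}\le Ce^{2a\beta t}\prod_{i=2}^{n-1}J_i\qquad\text{on }\mc G_t^2 .
\]
Summing over the itineraries with Lemma~\ref{l:volume} and \eqref{e:count},
\[
\E\big(e^{t\mu_t(f_\theta)};\mc G_t^2\big)\le Ce^{(2a\beta+\varpi(2\beta))t}.
\]
Choose $\beta$ with $2a\beta+\varpi(2\beta)\le r$. Let $\eps'$ be given by Proposition~\ref{p:shape} with $K=a$, and let $K_0:=a/\eps'$. Then
\[
\E\big(e^{t\mu_t(f_\theta)};\mc G_t(\eps)^c\big)\le e^{at}\big(e^{-at}+e^{-K_0\eps't}\big)=2,
\]
and \eqref{e:dichotomy} concludes the proof.
\end{proof}

\begin{prop}\label{p:super}
Let $\alpha\in\,]0,1[$ and $\nu=(1-\alpha)\nu_1+\alpha\nu_2$. For every $K$ there is $r>0$ such that, for all $\theta\in\Theta_1$ and $t\ge t(\theta)$,
\[
\bbP\big(d(\mu_t,\nu)<r\big)\le e^{-Kt}.
\]
\end{prop}
\begin{proof}
Take $\beta<\min\{\alpha,1-\alpha\}/4$, and let $\eps'$ be given by Proposition~\ref{p:shape}. We have $\nu(g_\theta)=0$, $\nu(\chi_1)=1-\alpha$ and $\nu(\chi_2)=\alpha$, and these three functions are Lipschitz uniformly in $\theta$. For small $r$, the event therefore implies $\mu_t(g_\theta)\le\eps'$, and by \eqref{e:chi} it is disjoint from $\mc G_t^1\cup\mc G_t^2$. The bound follows from \eqref{e:dichotomy} and Proposition~\ref{p:shape}.
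\end{proof}

\section{Lower bound at speed $t$}
\begin{prop}\label{p:lower}
There is $\alpha\in\,]0,1[$ with the following property. For every $\theta\in\Theta_0$ there are events $\mc W_t$ on which $\mu_t$ converges uniformly to $\nu=(1-\alpha)\nu_1+\alpha\nu_2$, and such that
\begin{equation}\label{e:lower}
\varliminf_{t\to+\infty}\frac1t\log\bbP(\mc W_t)\ge-(1-\alpha)a_1-\alpha a_2+\frac\alpha h .
\end{equation}
In particular $\varliminf_t\Psi_t(\theta)\ge\alpha/h$, for every $K_0$.
\end{prop}
\begin{proof}
Let $\theta=\theta(\omega)\in\Theta_0$, and set
\[
L:=\Big\lfloor\frac{(1-\alpha)t}{7\ell}\Big\rfloor,\qquad k:=\Big\lceil\frac{\alpha t}{0.9h}\Big\rceil,\qquad\rho:=\rho_0b^{-k},
\]
where $\rho_0$ is a small constant. Let $(\bar u_j,0)$, $0\le j\le L$, be the orbit of $F$ which ends at $\bar u_L=u_*$. Then $\bar u_j$ is comparable to $\Lambda^{j-L}$. Let $\mc W_t$ be the event that, during the time $[-1,0]$, the trajectory crosses $\Sigma$ at a point $(u_0,y)$ with
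\[
u_0>0,\qquad|\log(u_0/\bar u_0)|\le\rho,\qquad|y|\le\eta .
\]
By \eqref{e:flux}, $\bbP(\mc W_t)\ge c\rho\Lambda^{-6L}$. Together with \eqref{e:h}, this gives \eqref{e:lower}.

Let $u_j$ be the first coordinate of $F^j(u_0,y)$, and let $l_j:=|\log(u_j/\bar u_j)|$. As long as $j<L$ and $l_j\le1$, this point lies in $\mc C$, and \eqref{e:blow} gives
\[
l_{j+1}\le l_j+C\Lambda^{2(j-L)}(l_j+\kappa^j).
\]
By induction, for large $t$ we have $l_j\le C(\rho+\kappa_1^L)$ for all $j\le L$, with some $\kappa_1<1$. The exit curve is $C^1$ near $u_*$, the map $E$ is H\"older continuous, and the second coordinate of $F^L(u_0,y)$ has norm at most $\kappa^L$. Hence
\[
\big|E(F^L(u_0,y))-(q_*,e)\big|\le C(\rho+\kappa_2^L)
\]
for some $\kappa_2<1$. We fix $\alpha$ so small that $\kappa_2^L=o(b^{-k})$. For small $\rho_0$ and large $t$, the trajectory then reaches the middle plane of the arrays within distance $b^{-k}$ of the trajectory with itinerary $\omega$. By Lemma~\ref{l:arrays}, their distance after $j\le k$ further collisions is at most $b^{j-k}$.

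Thus on $\mc W_t$ the trajectory makes $L$ turns in the trap, in time $(1-\alpha)t+O(1)$. After a bounded delay it makes $k$ flights between the arrays, which last at least $\alpha t-O(1)$. For any given accuracy, all but a bounded number of the turns are close to $\gamma_1$. Likewise, all but a bounded number of the flights are close to $\gamma_2$, because the trajectory with itinerary $\omega$ converges to $\gamma_2$. Therefore $\mu_t\to\nu$ uniformly on $\mc W_t$. The last assertion follows from \eqref{e:lower} and $\nu(f_\theta)=(1-\alpha)a_1+\alpha a_2$.
\end{proof}

\section{The gap between the bounds}
The upper bounds hold on $\Theta_1$ and the lower bound holds on $\Theta_0$. Both sets are dense in $\Theta$. We now deduce that a generic parameter shows each behavior along a sequence of times.

\begin{proof}[Proof of Theorem~\ref{t:main} and of Theorem~\ref{t:rates}(1)]
Let $\alpha$ be given by Proposition~\ref{p:lower}, and let $K_0$ be given by Proposition~\ref{p:upper} with $r=\alpha/(4h)$. For $j\ge1$ set
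\[
\Xi_{t,j}(\theta):=\E\big[(1-j\,d(\mu_t,\nu))^+\big],
\]
so that
\begin{equation}\label{e:Xi}
\tfrac12\,\bbP\big(d(\mu_t,\nu)<1/(2j)\big)\le\Xi_{t,j}(\theta)\le\bbP\big(d(\mu_t,\nu)<1/j\big).
\end{equation}
The measure $\nu$ and the function $f_\theta$ depend continuously on $\theta$. By (P1) and dominated convergence, $\Psi_t$ and $\Xi_{t,j}$ are continuous on $\Theta$ for each $t$. For an integer $K\ge1$, choose $j(K)$ such that Proposition~\ref{p:super} holds with $K+1$ and $r=1/j(K)$. For all positive integers $n,j,K$ consider the open sets
\[
\begin{gathered}
\bigcup_{t\ge n}\Big\{\Psi_t>\frac{2\alpha}{3h}\Big\},\qquad
\bigcup_{t\ge n}\big\{\Xi_{t,j}>e^{-(a_1+a_2)t}\big\},\\
\bigcup_{t\ge n}\Big\{\Psi_t<\frac{\alpha}{3h}\Big\},\qquad
\bigcup_{t\ge n}\big\{\Xi_{t,j(K)}<e^{-Kt}\big\}.
\end{gathered}
\]
The first two contain $\Theta_0$, by Proposition~\ref{p:lower}. The last two contain $\Theta_1$, by Propositions~\ref{p:upper} and \ref{p:super}. By Baire's theorem, the intersection of all these sets is a dense $G_\delta$ in $\Theta$. For $\theta$ in this intersection,
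\[
\varliminf_t\Psi_t(\theta)\le\frac\alpha{3h}<\frac{2\alpha}{3h}\le\varlimsup_t\Psi_t(\theta),
\]
and \eqref{e:Xi} gives $\I(\nu)\le a_1+a_2$ and $\bI(\nu)=+\infty$.
\end{proof}

\section{The Kifer--Young rate functional}
We finally compare the cost of $\nu_1$ with the value suggested by \cite{Ki,Yo}. The entropy of $\nu_1$ is zero. By Lemma~\ref{l:normal}, the sum of its positive Lyapunov exponents is
\begin{equation}\label{e:lyap}
\frac{\log\lambda_1+\log\lambda_2}\ell<\frac{3\log\lambda_1}\ell=\frac{a_1}2 .
\end{equation}
If the contact with the gate were counted as a collision, this sum would be infinite. The true cost is $a_1$, so the formula fails with either convention.

\begin{proof}[Proof of Theorem~\ref{t:rates}(2) and (3)]
Let $\theta\in\Theta$. Consider the trajectories which cross $\mc C$ during $[-1,0]$ with $|u|\le c\Lambda^{-t/(7\ell)}$. By \eqref{e:flux} they have probability at least $ce^{-a_1t}$, and by \eqref{e:sojourn} their empirical measures converge uniformly to $\nu_1$. Hence $\bI(\nu_1)\le a_1$.

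Conversely, let $\beta$ and $\eps$ be as in \eqref{e:dichotomy}, and apply Proposition~\ref{p:shape} with $K=a_1$. If $\mu_t$ is close enough to $\nu_1$, then $\mu_t(g_\theta)\le\eps'$ and $\mu_t(\chi_2)\le\eps$. On $\mc G_t(\eps)$, property (a) then gives $t-T\le2\eps t\le\beta t$, so $\mc G_t^1$ holds. By \eqref{e:G1}, $\I(\nu_1)\ge a_1(1-2\beta)$. Letting $\beta\downarrow0$, we get $\I(\nu_1)=\bI(\nu_1)=a_1$. With \eqref{e:lyap} this proves (3).

By Lemma~\ref{l:arrays}, the trajectories which start within distance $b^{-k}$ of $\gamma_2$, with $k=\lceil t/(0.9h)\rceil$, have empirical measures converging uniformly to $\nu_2$. Their probability is at least $cb^{-4k}$, so $\bI(\nu_2)<+\infty$. Finally $\I(\nu)=+\infty$ for $\theta\in\Theta_1$, by Proposition~\ref{p:super}. Since $\I\le\bI$, this proves (2).
\end{proof}

\end{document}
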